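\documentclass[leqno,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\near}{\nu^{\mathrm{near}}}
\newcommand{\midd}{\nu^{\mathrm{mid}}}
\newcommand{\far}{\nu^{\mathrm{far}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumptionA}{Assumption (A)}

\title{A first moment proof of freezing\\ for log-correlated Gaussian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the freezing theorem of Madaule, Rhodes and Vargas: at low temperature, the renormalized Gibbs measure of a star scale invariant Gaussian field converges in law to an atomic stable random measure driven by the critical chaos. One first moment computation yields a differential equation for the Laplace transform, up to a polynomially small error. The size of this error then forces the coefficient of the equation to converge to a positive limit. Apart from the existence of the critical chaos, only textbook facts are used.
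\end{abstract}

{\footnotesize\noindent\textbf{Key words or phrases:} Gaussian multiplicative chaos, supercritical phase, freezing, derivative martingale, Stein's method.}

\tableofcontents

\section{Introduction}

Let $X_t$ be a log-correlated Gaussian field on $\R^\dd$, regularized at the length scale $e^{-t}$ so that its variance is $t$. The behaviour of the Gibbs measure $e^{\gamma X_t(x)}dx$ as $t\to\infty$ depends on the inverse temperature $\gamma$. When $\gamma^2<2\dd$, it suffices to divide by the mean to obtain a diffuse limit, the multiplicative chaos of Kahane \cite{Kah}. When $\gamma^2=2\dd$, an additional factor $\sqrt t$ is needed, and the limit is a multiple of the derivative martingale $M'$ \cite{DRSV1,DRSV2}. This paper is about the case $\gamma^2>2\dd$. There the renormalized measure converges in law to a purely atomic measure which, given $M'$, is stable of index $\alpha=\sqrt{2\dd}/\gamma$ and has intensity proportional to $M'$.

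This freezing phenomenon was predicted by physicists, first on trees \cite{DS} and then for log-correlated potentials \cite{CLD,FB}. Rigorous results on branching random walks can be found in \cite{MadBRW,BRV}, and the Poisson--Dirichlet statistics of the weights were obtained for a log-correlated field in \cite{AZ}. For star scale invariant fields, the convergence of the measure is the main theorem of Madaule, Rhodes and Vargas \cite{MRV}. The analogue for the discrete free field is due to Biskup and Louidor \cite{BL}.

The proof in \cite{MRV} cuts space into boxes separated by buffer zones and finds sharp asymptotics for the Laplace transform in one box. This requires two-sided tail bounds on the maximum, a localization of the extremal paths and a renewal theorem, all drawn from Madaule's study of the maximum \cite{MadMax}. Bertacco and Hairer \cite{BH} prove a more general statement for smooth radial kernels by describing the field around its extreme points. They too use buffer zones and results of \cite{MadMax}. Recently Wong \cite{Wong} treated a related problem, the power variations of the critical chaos, by Poisson approximation and without buffer zones. His argument uses mixed moment bounds and the tail of the critical chaos, and he asks whether it could be adapted to streamline the supercritical theorem.

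We prove the theorem of \cite{MRV}, under the same hypotheses, without any of these inputs. In particular we need no prior tightness, no two-point estimate and no limiting shape around the maxima. If $\mu$ denotes the renormalized mass, the expected limit law is characterized by the equation
\begin{equation}\label{eq:intro}
\EE\big[\theta\mu\, e^{-\theta\mu}\,\big|\,M'\big]=\alpha C\theta^\alpha M'\;\EE\big[e^{-\theta\mu}\,\big|\,M'\big],\qquad \theta>0 .
\end{equation}
The left-hand side is a first moment, so the Cameron--Martin formula turns it into a statement about one Brownian path. We split this path at the times $r=t^{1/3}$ and $t-n$, where $n$ is comparable to $r$. The first piece produces $M'$, the second the factor $t^{-3/2}$, and the third a number $c_n$ in the place of $C$.

Two observations keep the argument short. First, $ve^{-v}\le 1$, so a crude union bound lets us confine the path below a barrier of height $(\ln n)^2$. The correct barrier never has to be found, because a shift of this size changes the result by only $n^{-1/2+o(1)}$. Second, the law of $\mu$ does not depend on our choice of $n$. Comparing two choices gives $c_n=C+O(n^{-1/2+o(1)})$ for some finite $C$, and then the rough bound $c_n\ge n^{-o(1)}$ is enough to rule out $C=0$. This replaces the sharp a priori estimates of the earlier proofs.

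Several ingredients are borrowed. Characterizing a compound Poisson law by size biasing is the Stein--Chen method \cite{Chen,BCL}, and its use through a differential equation for a transform goes back to Tikhomirov \cite{Tik}. Rooted measures and barriers are standard in this subject \cite{DRSV1}; Hu and Shi \cite{HS} applied them to the low temperature partition function on trees. Decompositions into annuli around the root appear in \cite{BL,BH}, where the constants are also limits of expectations weighted by the endpoint of a path. Finally, the convergence of a constant is obtained by removing auxiliary parameters in \cite{Aid,MadMax,MRV} as well, there with the help of two-sided a priori bounds.

\section{Setup and main results}

\subsection{Star scale invariant fields}

We work under the hypotheses of \cite{MRV}.

\begin{assumptionA}
The function $k$ is a continuous nonnegative covariance kernel on $\R^\dd$ with $k(0)=1$. There are constants $R\ge1$ and $C_k$ such that $k(x)=0$ for $|x|\ge R$, and $1-k(x)\le C_k|x|$ for all $x$.
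\end{assumptionA}

Let $(X_t(x))_{t\ge0,\,x\in\R^\dd}$ be a jointly continuous centered Gaussian field with
\begin{equation}\label{eq:cov}
\EE[X_t(x)X_s(y)]=\int_0^{t\wedge s}k\big(e^u(x-y)\big)\,du ,
\end{equation}
and let $\cF_t$ be generated by the fields $X_s$, $s\le t$. On the cube $D=[0,1]^\dd$ we consider the measures
\[
M_t^\gamma(dx)=e^{\gamma X_t(x)-\frac{\gamma^2}{2}t}\,dx,\qquad
M_t'(dx)=\big(\sqrt{2\dd}\,t-X_t(x)\big)e^{\sqrt{2\dd}X_t(x)-\dd t}\,dx .
\]
The next theorem defines the measure $M'$ that appears in the limit. It is the only result on log-correlated fields that we quote.

\begin{theorem}[\cite{DRSV1}; see also {\cite[Theorem 2.1]{MRV}}]\label{thm:crit}
There is a finite random measure $M'$ on $D$, with full support, such that almost surely $M_t'(g)\to M'(g)$ for every continuous function $g$ on $D$.
\end{theorem}

\subsection{Results}

Fix $\gamma>\sqrt{2\dd}$ and set
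\[
\mu_t(dx)=t^{\frac{3\gamma}{2\sqrt{2\dd}}}\,e^{t(\frac{\gamma}{\sqrt2}-\sqrt\dd)^2}M_t^\gamma(dx),\qquad \alpha=\frac{\sqrt{2\dd}}{\gamma}\in(0,1).
\]

\begin{theorem}[Freezing theorem]\label{thm:main}
There is a constant $C(\gamma)\in(0,\infty)$ such that, for every continuous $f\ge0$ on $D$ and every bounded $\cF_\infty$-measurable random variable $G$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\EE\big[G\,e^{-\mu_t(f)}\big]=\EE\Big[G\exp\Big(-C(\gamma)\int_Df(x)^\alpha M'(dx)\Big)\Big].
\end{equation}
\end{theorem}

For $G=1$ and smooth $f$ this is \cite[Theorem 2.2]{MRV}. The factor $G$ costs nothing in our proof; for smooth radial kernels it is also covered by \cite{BH}. The constant is the limit of the explicit expectations \eqref{eq:cn} below.

Laplace functionals determine convergence in law of random measures \cite[Theorem 4.11]{Kal}, so the exponential formula for Poisson processes gives the following.

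\begin{corollary}
Given $M'$, let $(x_i,z_i)_i$ be a Poisson process on $D\times(0,\infty)$ with intensity $M'(dx)\,z^{-1-\alpha}dz$. Then $\mu_t$ converges in law, for the weak topology on $D$, to
\[
\Big(\frac{\alpha C(\gamma)}{\Gamma(1-\alpha)}\Big)^{1/\alpha}\sum_iz_i\,\delta_{x_i}.
\]
\end{corollary}

In \cite{MRV}, the results on planar free fields are deduced from the main theorem through Kahane's inequalities. We do not revisit that deduction.

\section{Proof of the freezing theorem}

This section reduces Theorem \ref{thm:main} to two statements, proved in Sections \ref{sec:const} and \ref{sec:prop}. Three elementary lemmas are stated and proved in Appendix \ref{app}.

\subsection{Notations}

\subsubsection*{Processes and measures}

Put $\lambda=\sqrt{2\dd}=\alpha\gamma$ and
\[
Y_s=X_s-\lambda s,\qquad Y_{s,u}=Y_u-Y_s\quad(s\le u),\qquad W_t(dx)=e^{\gamma Y_t(x)+\dd t}\,dx .
\]
Then $\mu_t=t^{3/(2\alpha)}W_t$ on $D$. Let $U_s(x)$ be the open ball with center $x$ and radius $Re^{-s}$. Two properties can be read from \eqref{eq:cov}.
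\begin{itemize}
\item \emph{Scaling.} The field $(u,y)\mapsto Y_{s,s+u}(x+e^{-s}y)$ is a copy of $Y$, independent of $\cF_s$.
\item \emph{Finite range.} The processes $Y_{s,\cdot}(y)$ and $Y_{s,\cdot}(y')$ are uncorrelated if $|y-y'|\ge Re^{-s}$.
\end{itemize}

The \emph{rooted measure} $\QQ_{x,t}$ is the probability measure with density $e^{\lambda Y_t(x)+\dd t}$ with respect to $\PP$. We write $\QQ_{x,t}[\cdot]$ for its expectation. By the Cameron--Martin formula, $X$ remains Gaussian under $\QQ_{x,t}$, with the same covariance and with mean
\begin{equation}\label{eq:mean}
\QQ_{x,t}[X_s(y)]=\lambda\int_0^{s\wedge t}k\big(e^u(y-x)\big)\,du .
\end{equation}
All independence properties therefore persist. Moreover, under $\QQ_{x,t}$:
\begin{itemize}
\item $(Y_s(x))_{s\le t}$ is a standard Brownian motion;
\item the restriction of $Y_{s,\cdot}$ to the complement of $U_s(x)$ has the same law as under $\PP$;
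\item for $s\le t$, the rescaled field $(u,y)\mapsto Y_{s,s+u}(x+e^{-s}y)$ has the law of $Y$ under $\QQ_{0,t-s}$.
\end{itemize}

To estimate the mass near a root $x$ we use, for $0\le s\le t$,
\begin{align*}
\omega_s&=\sup\big\{|Y_u(y)-Y_s(x)|:\ s\le u\le s+1,\ y\in U_{s-1}(x)\big\},\\
\xi_{s,t}&=\int_{U_{s-1}(x)\setminus U_s(x)}e^{\gamma Y_{s,t}(y)+\dd t}\,dy .
\end{align*}
By definition,
\begin{equation}\label{eq:annulus}
W_t\big(U_{s-1}(x)\setminus U_s(x)\big)\le e^{\gamma(Y_s(x)+\omega_s)}\,\xi_{s,t}.
\end{equation}
The variables $\omega_s$ have Gaussian tails (Lemma \ref{lem:osc}), and the $\xi_{s,t}$ have a bounded moment of order $\alpha$ (Lemma \ref{lem:crude}).

\subsubsection*{Parameters}

The letter $K$ denotes constants that may change from line to line and depend only on $\dd$, $k$, $\gamma$ and the test function $f$. From now on $n$ is a large real number and
\begin{equation}\label{eq:param}
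\ell=(\ln n)^2,\qquad r\in[n,2n],\qquad t=r^3,\qquad m=t-n .
\end{equation}
All estimates are uniform in $r$, and in the quantities $x$, $\theta$, $G$ introduced below.

A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$; an example is $n^Ke^{-\ell/K}$. An event is negligible if its probability is. By the Cauchy--Schwarz inequality, a variable with $L^2$ norm at most $n^K$ has a negligible expectation on a negligible event. By Lemma \ref{lem:crude}, the complement of
\[
\mathcal E=\{Y_s(x)\le\ell\ \text{ for all } s\le t,\ x\in D\}
\]
is negligible under $\PP$.

\subsubsection*{The constant}

Under $\QQ_{0,n}$, the process $\beta_u=Y_n(0)-Y_{n-u}(0)$, $0\le u\le n$, is a standard Brownian motion. Define
\begin{equation}\label{eq:ZH}
Z=\int_{U_\ell(0)}e^{\gamma(Y_n(y)-Y_n(0))+\dd n}\,dy,\qquad H_a=(a+\beta_n)\,\one_{\{\min_{[0,n]}\beta\ge-a\}},
\end{equation}
and
\begin{equation}\label{eq:cn}
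c_n=\frac{\Gamma(1-\alpha)}{\sqrt{\pi\dd}}\;\QQ_{0,n}\big[Z^{\alpha-1}H_{2\ell}\big].
\end{equation}
Note that $c_n$ depends neither on $r$ nor on $f$.

\subsection{Structure of the proof}

Let $f$ be a positive Lipschitz function on $D$. Write $\mu=\mu_t(f)$ and
\[
N=\int_Df(x)^\alpha\,\big(\ell-Y_r(x)\big)\,\one_{\{\max_{s\le r}Y_s(x)\le\ell\}}\,e^{\lambda Y_r(x)+\dd r}\,dx .
\]
This variable is nonnegative and $\cF_r$-measurable, and $\EE[N]\le K\ell$ by Lemma \ref{lem:BM}. The following approximate form of \eqref{eq:intro} is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $\theta_0=t^{-2/\alpha}$. For $\theta\in[\theta_0,1]$ and every $\cF_r$-measurable $G$ with values in $[0,1]$,
\[
\EE\big[G\,\theta\mu\,e^{-\theta\mu}\big]=\alpha c_n\theta^\alpha\,\EE\big[G\,N e^{-\theta\mu}\big]+O\big(n^{-1/2+o(1)}\big).
\]
\end{proposition}

\begin{lemma}\label{lem:rough}
We have $n^{-o(1)}\le c_n\le n^{o(1)}$.
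\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: integrating the equation.} Take $\theta$ and $G$ as in Proposition \ref{prop:key}, and set
\[
F(u)=\EE\Big[G\exp\big(-u\mu-c_n(\theta^\alpha-u^\alpha)N\big)\Big],\qquad \theta_0\le u\le\theta .
\]
The variable $G_u=G\,e^{-c_n(\theta^\alpha-u^\alpha)N}$ is $\cF_r$-measurable with values in $[0,1]$. The proposition thus gives
\[
uF'(u)=\EE\big[G_u\,(\alpha c_nu^\alpha N-u\mu)\,e^{-u\mu}\big]=O\big(n^{-1/2+o(1)}\big).
\]
Since $\ln(1/\theta_0)\le K\ln n$, the same bound holds for $F(\theta)-F(\theta_0)$. Now $F(\theta)=\EE[Ge^{-\theta\mu}]$. At the other end, the inequality $1-e^{-v}\le v^\alpha$ and Lemma \ref{lem:crude} give
\[
\big|F(\theta_0)-\EE[Ge^{-c_n\theta^\alpha N}]\big|\le\theta_0^\alpha\big(\EE[\mu^\alpha]+c_n\EE[N]\big)\le Kt^{-2}\big(t^{3/2}+c_n\ell\big)\le Kt^{-1/2}.
\]

Next we replace $N$ by $\widehat N_r=\max(M'_r(f^\alpha),0)$, which does not depend on $n$. On $\mathcal E$ we have
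\[
|N-\widehat N_r|\le N-M'_r(f^\alpha)=\ell\int_Df(x)^\alpha\,\one_{\{\max_{s\le r}Y_s(x)\le\ell\}}\,e^{\lambda Y_r(x)+\dd r}\,dx .
\]
By Lemma \ref{lem:BM}, the last expression has mean at most $K\ell^2/\sqrt r$. Using $c_n\le n^{o(1)}$, we conclude that
\begin{equation}\label{eq:laplace}
\EE\big[Ge^{-\theta\mu_t(f)}\big]=\EE\big[Ge^{-c_n\theta^\alpha\widehat N_r}\big]+O\big(n^{-1/2+o(1)}\big),\qquad\theta_0\le\theta\le1 .
\end{equation}

\emph{Step 2: $c_n$ converges to a positive limit.} Let $n\le n'\le2n$. The choice $r=2n$, $t=r^3$ is allowed in \eqref{eq:param} for both $n$ and $n'$. Take $f=1$, $G=1$ and $\theta^\alpha=(1+c_n+c_{n'})^{-1}$. By Lemma \ref{lem:rough} we have $\theta^\alpha\ge n^{-o(1)}$, so $\theta\ge\theta_0$ for large $n$. The left-hand side of \eqref{eq:laplace} is the same for $n$ and $n'$. Hence
\[
\EE\big[e^{-c_n\theta^\alpha\widehat N_r}\big]-\EE\big[e^{-c_{n'}\theta^\alpha\widehat N_r}\big]=O\big(n^{-1/2+o(1)}\big).
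\]
On $[0,1]$, the function $u\mapsto\EE[e^{-u\widehat N_r}]$ decreases at a rate at least $\EE[\widehat N_re^{-\widehat N_r}]$. By Theorem \ref{thm:crit}, this rate converges to $\EE[M'(D)e^{-M'(D)}]>0$. Therefore
\[
\sup_{n\le n'\le2n}|c_n-c_{n'}|\le n^{-1/2+o(1)} .
\]
Summing along $n,2n,4n,\dots$ shows that $c_n$ has a finite limit $C(\gamma)$, and that
\begin{equation}\label{eq:rate}
|c_n-C(\gamma)|\le n^{-1/2+o(1)} .
\end{equation}
If $C(\gamma)$ were zero, \eqref{eq:rate} would contradict the lower bound in Lemma \ref{lem:rough}.

\emph{Step 3: conclusion.} Apply \eqref{eq:laplace} with $\theta=1$ and $n=r=t^{1/3}$. Since $c_n\widehat N_r\to C(\gamma)M'(f^\alpha)$ almost surely, we obtain \eqref{eq:main} when $f$ is positive and Lipschitz and $G\in[0,1]$ is $\cF_s$-measurable for some $s$. Linearity and approximation in $L^1$ give all bounded $G$.

If $f\ge0$ is merely continuous, choose a positive Lipschitz function $g$ with $f\le g\le f+\epsilon$. Then
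\[
\EE\big|e^{-\mu_t(f)}-e^{-\mu_t(g)}\big|\le\EE\big[1-e^{-\epsilon\mu_t(D)}\big]\xrightarrow[t\to\infty]{}\EE\big[1-e^{-C(\gamma)\epsilon^\alpha M'(D)}\big].
\]
It remains to let $\epsilon\to0$.
\end{proof}

\section{Rough estimates on the constant}\label{sec:const}

In this section $\QQ=\QQ_{0,n}$, the root is $0$, and $L=(\ln n)^{2/3}$. This threshold is chosen so that $e^{KL}=n^{o(1)}$ while the events $\{\omega_s>L\}$ are negligible, by Lemma \ref{lem:osc}.

\begin{lemma}\label{lem:Z}
We have $\QQ[Z^{-2}]\le K$, and
\[
\QQ\big[(1+Z^{-1})\,\one_{\{\min_{[0,n]}\beta\ge-2\ell\}}\big]\le n^{-1/2+o(1)},\qquad \QQ\big[(1+Z^{-1})H_{2\ell}\big]\le n^{o(1)} .
\]
\end{lemma}

\begin{proof}
Restricting the integral in \eqref{eq:ZH} to $U_n(0)$ gives $Z^{-1}\le Ke^{\gamma\omega_n}$. So all moments of $Z^{-1}$ are bounded, and $Z^{-1}\le n^{o(1)}$ outside the negligible event $\{\omega_n>L\}$. To conclude, use Lemma \ref{lem:BM}, which gives $\QQ(\min_{[0,n]}\beta\ge-2\ell)\le2\ell/\sqrt n$ and $\QQ[H_{2\ell}]=2\ell$.
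\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
The upper bound follows from Lemma \ref{lem:Z}, because $Z^{\alpha-1}\le1+Z^{-1}$.

For the lower bound, note that $H_{2\ell}\ge H_1$ and that $\widetilde\QQ=H_1\cdot\QQ$ is a probability measure. It is thus enough to show that $Z\le Ke^{\gamma L}$ with $\widetilde\QQ$-probability at least $1/3$.

Cover $U_\ell(0)$ by $U_n(0)$ and the annuli $U_{n-j-1}(0)\setminus U_{n-j}(0)$, for integers $0\le j\le n$. By \eqref{eq:annulus} and the subadditivity of $v\mapsto v^\alpha$,
\begin{equation}\label{eq:Zupper}
Z^\alpha\le K\,e^{\lambda\max_j\omega_{n-j}}\;\Xi,\qquad \Xi=1+\sum_{0\le j\le n}e^{-\lambda\beta_j}\,\xi_{n-j,n}^\alpha .
\end{equation}
By Lemma \ref{lem:crude}, under $\QQ$ each $\xi_{n-j,n}^\alpha$ is independent of $\beta$ and has mean at most $K$. For $j\ge1$, the martingale property and the density bound in Lemma \ref{lem:BM} give
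\[
\QQ\big[H_1e^{-\lambda\beta_j}\big]=\int_0^\infty v\,e^{-\lambda(v-1)}\,p_j(1,v)\,dv\le Kj^{-3/2}.
\]
Hence $\widetilde\QQ[\Xi]\le K$, and $\Xi\le2K$ with $\widetilde\QQ$-probability at least $1/2$. Finally $\QQ[H_1^2]\le Kn$, so the event $\{\max_j\omega_{n-j}>L\}$ is negligible under $\widetilde\QQ$ too. The claim follows from \eqref{eq:Zupper}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}

Consider the measure $\nu(dx)=\theta f(x)\mu_t(dx)$ on $D$, whose total mass is $\nu(D)=\theta\mu$. We write it as
\[
\nu(dx)=e^{\gamma(Y_t(x)+h(x))+\dd t}\,dx,\qquad\text{where }\ e^{\lambda h(x)}=t^{3/2}\,\theta^\alpha f(x)^\alpha .
\]
The function $h$ is $K$-Lipschitz, and $|h|\le K\ln n\le\ell$ for large $n$.

\subsection{Choosing a root}

For $x\in D$, let $B_s=Y_s(x)$ and define the events
\[
E_1=\Big\{\max_{[0,r]}B\le\ell\Big\},\qquad E_2(b)=\Big\{\max_{[r,m]}B\le b\Big\},\qquad E_3=\Big\{\max_{[m,t]}B\le B_t+2\ell\Big\}.
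\]
Let $D'=\{x:U_r(x)\subset D\}$, so that $|D\setminus D'|\le Ke^{-r}$. Call $x\in D$ \emph{good} if $x\in D'$ and $E_1\cap E_2(\ell)\cap E_3$ occurs at $x$, and \emph{bad} otherwise. Since $ve^{-v}\le1$,
\begin{equation}\label{eq:bad}
\EE\big[\nu(\text{bad points})\,e^{-\nu(D)}\big]\le\PP(\mathcal E^c)+\EE\big[\nu(\text{bad points});\,\mathcal E\big].
\end{equation}
On $\mathcal E$, a bad point either satisfies $Y_t(x)<-\ell$, or lies in $D\setminus D'$ and satisfies $Y_t(x)\le\ell$. For any Borel set $\Lambda\subset D$,
\[
\EE\big[\nu(\Lambda\cap\{Y_t\le a\})\big]=\int_\Lambda e^{\gamma h(x)}\,\QQ_{x,t}\big[e^{(\gamma-\lambda)B_t};B_t\le a\big]\,dx\le n^Ke^{(\gamma-\lambda)a}|\Lambda| .
\]
So \eqref{eq:bad} is negligible. Passing to the rooted measure on the good points, we get
\begin{equation}\label{eq:rooted}
\EE\big[G\,\nu(D)e^{-\nu(D)}\big]=\theta^\alpha\int_{D'}f(x)^\alpha\,t^{3/2}J(x)\,dx+\text{negligible},
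\end{equation}
where
\[
J(x)=\QQ_{x,t}\Big[G\,e^{(\gamma-\lambda)(B_t+h(x))}\,e^{-\nu(D)};\ E_1\cap E_2(\ell)\cap E_3\Big].
\]
We now fix $x\in D'$ and write $\QQ=\QQ_{x,t}$, $U_s=U_s(x)$, $h=h(x)$ and $J=J(x)$.

\subsection{A decomposition of the mass}

Split $\nu(D)$ into
\[
\near=\nu(U_{m+\ell}),\qquad\midd=\nu(U_r\setminus U_{m+\ell}),\qquad\far=\nu(D\setminus U_r).
\]
Set
\[
Z=\int_{U_{m+\ell}}e^{\gamma(Y_{m,t}(y)-Y_{m,t}(x))+\dd t}\,dy,\qquad\beta_u=B_t-B_{t-u}\quad(0\le u\le n).
\]
By scaling, the pair $(Z,\beta)$ has the same law as in \eqref{eq:ZH}. Also $E_3=\{\min_{[0,n]}\beta\ge-2\ell\}$. With $\psi(v)=v^{1-\alpha}e^{-v}$, define
\[
I(b)=\QQ\Big[G\,e^{-\far}\,Z^{\alpha-1}\psi\big(e^{\gamma(B_t+h)}Z\big);\ E_1\cap E_2(b)\cap E_3\Big].
\]

\begin{lemma}\label{lem:sandwich}
Up to negligible terms, $I(-4\ell)\le J\le I(\ell)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of numbers $s\in\{r+1,r+2,\dots\}$ with $s\le m+\ell+1$. The annuli $U_{s-1}\setminus U_s$, $s\in\mathcal S$, cover $U_r\setminus U_{m+\ell}$. Let $\mathcal R$ be the event on which
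\begin{itemize}
\item[(a)] $\omega_s\le\ell$ and $\xi_{s,t}\le e^{\gamma\ell}$ for all $s\in\mathcal S$;
\item[(b)] $B_s\le B_m+\ell$ for all $s\in[m,m+\ell+1]$;
\item[(c)] $|Y_m(y)-Y_m(x)|\le e^{-\ell/4}$ for all $y\in U_{m+\ell}$.
\end{itemize}
Its complement is negligible under $\QQ$. This follows from Lemmas \ref{lem:osc} and \ref{lem:crude} for (a), from the reflection principle for (b), and from Lemma \ref{lem:osc} with $\delta=e^{-\ell}$ for (c).

The integrand of $I(b)$ is at most $KZ^{\alpha-1}$, which is bounded in $L^2$ by Lemma \ref{lem:Z}. The integrand of $J$ is bounded in $L^2$ as well. Indeed $\nu(D)\ge\nu(U_t)\ge K^{-1}e^{\gamma(B_t+h-\omega_t)}$ and $\psi$ is bounded, so that
\[
e^{(\gamma-\lambda)(B_t+h)}e^{-\nu(D)}\le Ke^{(\gamma-\lambda)\omega_t}.
\]
We may therefore restrict all the expectations to $\mathcal R$.

On $\mathcal R$, condition (c) gives $\near=e^{\gamma(B_t+h)}Z\,(1+O(e^{-\ell/4}))$. Since $v^{1-\alpha}|e^{-(1+\eta)v}-e^{-v}|\le K|\eta|$ for $v\ge0$ and $|\eta|\le1/2$, it follows that
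\[
e^{(\gamma-\lambda)(B_t+h)}e^{-\near}=Z^{\alpha-1}\Big(\psi\big(e^{\gamma(B_t+h)}Z\big)+O(e^{-\ell/4})\Big).
\]
Together with $\midd\ge0$, this proves the upper bound.

For the lower bound, restrict $J$ further to $E_2(-4\ell)$. By (b), we then have $B_s\le-3\ell$ for all $s\in\mathcal S$. By (a) and \eqref{eq:annulus}, this gives $\midd\le n^Ke^{-\gamma\ell}$, which is negligible.
\end{proof}

\subsection{The Brownian computation}

Put $A=\ell-B_r$ and $V=2\ell+\beta_n$. These variables are nonnegative on $E_1$ and $E_3$ respectively. We show that both bounds in Lemma \ref{lem:sandwich} have the same asymptotics.

\begin{lemma}\label{lem:middle}
For $b=-4\ell$ and for $b=\ell$,
\[
t^{3/2}I(b)=\alpha c_n\,\QQ\big[G\,A\,e^{-\far};E_1\big]+O\big(n^{-1/2+o(1)}\big).
\]
\end{lemma}

\begin{proof}
Consider the three Gaussian families
\begin{itemize}
\item[(1)] $(Y_s)_{s\le r}$, together with $Y_{r,\cdot}$ outside $U_r$;
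\item[(2)] $(B_s-B_r)_{r\le s\le m}$;
\item[(3)] $Y_{m,\cdot}$ inside $U_{m+\ell}$.
\end{itemize}
They are pairwise uncorrelated, by independence of increments and finite range. (For (1) and (3), note that $U_{m+\ell}$ is at distance at least $Re^{-m}$ from the complement of $U_r$.) Hence they are independent. The first determines $G$, $\far$, $A$ and $E_1$, and the third determines $Z$, $V$ and $E_3$.

We integrate out the second family, using the density $p$ of killed Brownian motion from Lemma \ref{lem:BM}. In place of the endpoint $B_m$, we take $w=B_m+\beta_n+h+\gamma^{-1}\ln Z$ as integration variable. This gives
\begin{equation}\label{eq:Ib}
I(b)=\int_\R\psi(e^{\gamma w})\;\QQ\Big[G\,e^{-\far}Z^{\alpha-1}\,p_{m-r}(\tilde A,\tilde V);\ E_1\cap E_3\Big]\,dw,
\end{equation}
where
\[
\tilde A=(b-B_r)_+,\qquad\tilde V=\big(b+\beta_n+h+\gamma^{-1}\ln Z-w\big)_+ .
\]
Let $\rho=\ell+|w|+|\ln Z|$. On $E_1\cap E_3$ we have $|\tilde A-A|+|\tilde V-V|\le K\rho$. Since $m-r=t-O(n)$, Lemma \ref{lem:BM} yields
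\begin{equation}\label{eq:linear}
\Big|t^{3/2}p_{m-r}(\tilde A,\tilde V)-\sqrt{2/\pi}\,AV\Big|\le K\rho^4\Big(1+A+V+\frac{n^2+A^4+V^4}{t}\Big).
\end{equation}

Substitute the main term $\sqrt{2/\pi}\,AV$ in \eqref{eq:Ib}. We have $\int_\R\psi(e^{\gamma w})\,dw=\Gamma(1-\alpha)/\gamma$ and $V\one_{E_3}=H_{2\ell}$. By independence of (1) and (3), the result is
\[
\sqrt{\frac2\pi}\,\frac{\Gamma(1-\alpha)}{\gamma}\,\QQ\big[Z^{\alpha-1}H_{2\ell}\big]\;\QQ\big[GAe^{-\far};E_1\big]=\alpha c_n\,\QQ\big[GAe^{-\far};E_1\big].
\]

To bound the error, observe that $Z^{\alpha-1}\rho^4\le K\ell^4(1+w^4)(1+Z^{-1})$ and that $(1+w^4)\psi(e^{\gamma w})$ is integrable. So the right-hand side of \eqref{eq:linear} contributes at most $K\ell^4$ times
\[
\QQ\big[1+A;E_1\big]\,\QQ\big[1+Z^{-1};E_3\big]+\QQ(E_1)\,\QQ\big[(1+Z^{-1})H_{2\ell}\big]+\frac1t\,\QQ\big[(1+Z^{-1})(n^2+A^4+V^4)\big].
\]
By Lemma \ref{lem:BM}, $\QQ[A;E_1]=\ell$ and $\QQ(E_1)\le\ell/\sqrt r$. With Lemma \ref{lem:Z}, the first two terms are thus at most $n^{-1/2+o(1)}$. By the Cauchy--Schwarz inequality, the third is at most $Kn^2/t\le K/n$.
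\end{proof}

\subsection{Removing the root}

By \eqref{eq:mean}, family (1) has the same law under $\QQ_{x,t}$ and $\QQ_{x,r}$. Hence
\[
\QQ\big[GAe^{-\far};E_1\big]=\QQ_{x,r}\big[GAe^{-\far};E_1\big].
\]
Under $\QQ_{x,r}$ we can replace $\far$ by $\nu(D)=\far+\nu(U_r)$, as we now check. We have
\[
\nu(U_r)\le n^Ke^{\gamma(B_r+\omega_r)}\,\xi,\qquad\xi=\int_{U_r}e^{\gamma Y_{r,t}(y)+\dd t}\,dy,
\]
and the law of $\xi$ under $\QQ_{x,r}$ is that of $W_{t-r}(U_0(0))$ under $\PP$. By Lemmas \ref{lem:osc} and \ref{lem:crude}, $\omega_r\le\ell$ and $\xi\le e^{\gamma\ell}$ outside a negligible event. When these bounds hold and $B_r\le-3\ell$, the mass $\nu(U_r)$ is negligible. When $B_r>-3\ell$, we have $A\le4\ell$. Therefore
\[
\QQ_{x,r}\big[A\,(1-e^{-\nu(U_r)});E_1\big]\le4\ell\,\QQ_{x,r}(E_1)+\text{negligible}\le n^{-1/2+o(1)}.
\]
Combining this with Lemmas \ref{lem:sandwich} and \ref{lem:middle}, and with $c_n\le n^{o(1)}$, we obtain
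\[
t^{3/2}J(x)=\alpha c_n\,\QQ_{x,r}\big[GAe^{-\nu(D)};E_1\big]+O\big(n^{-1/2+o(1)}\big).
\]
Insert this in \eqref{eq:rooted}. The integral over $D'$ may be extended to $D$ at a cost of at most $Kc_n\ell e^{-r}$. By the definitions of $\QQ_{x,r}$ and $N$,
\[
\int_Df(x)^\alpha\,\QQ_{x,r}\big[GAe^{-\nu(D)};E_1\big]\,dx=\EE\big[G\,Ne^{-\theta\mu}\big].
\]
This proves Proposition \ref{prop:key}.\qed

\appendix
\section{Toolbox}\label{app}

Here $s$ and $t$ are arbitrary times, not tied to \eqref{eq:param}.

\begin{lemma}\label{lem:osc}
Let $s,t\ge0$, $x\in\R^\dd$ and $\delta\in(0,1]$. Under $\QQ_{x,t}$, each of the variables
\[
\omega_s\qquad\text{and}\qquad\delta^{-1/2}\sup_{|y-x|\le\delta Re^{-s}}|Y_s(y)-Y_s(x)|
\]
exceeds $v\ge0$ with probability at most $Ke^{-v^2/K}$.
\end{lemma}

\begin{proof}
Assumption (A) gives $0\le\int_0^s(1-k(e^uz))\,du\le C_ke^s|z|$. Consider the Gaussian fields
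\[
(u,z)\mapsto Y_{s+u}(x+e^{-s}z)-Y_s(x),\qquad z\mapsto\delta^{-1/2}\big(Y_s(x+\delta e^{-s}z)-Y_s(x)\big),
\]
for $u\in[0,1]$ and $|z|\le eR$. They vanish at the origin. By \eqref{eq:mean}, their means are bounded by $K$. By \eqref{eq:cov}, the variance of an increment is at most $K$ times the distance between the two parameters. Dudley's entropy bound then shows that the expected suprema are at most $K$, and the Borell--TIS inequality gives the tail \cite[Theorems 1.3.3 and 2.1.1]{AT}.
\end{proof}

\begin{lemma}\label{lem:crude}
\begin{itemize}
\item[(i)] For every bounded Borel set $\Lambda$, $\sup_{s\ge0}\EE[W_s(\Lambda)^\alpha]<\infty$.
\item[(ii)] $\PP\big(Y_s(x)>a\text{ for some }s\le t,\ x\in D\big)\le K(1+t)e^{-\lambda a}$.
\item[(iii)] For $s\le t$, under $\QQ_{x,t}$, the variable $\xi_{s,t}$ is independent of the path $Y_\cdot(x)$, and $\QQ_{x,t}[\xi_{s,t}^\alpha]\le K$.
\end{itemize}
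\end{lemma}

\begin{proof}
In this proof $K$ may depend on $\Lambda$. Cover $\Lambda$ by at most $Ke^{\dd s}$ balls $U_s(x_i)$. Let $\omega_s^i$ be the variable $\omega_s$ for the root $x_i$, and let $\Sigma_s=\sum_ie^{\lambda(Y_s(x_i)+\omega_s^i)}$. By Lemma \ref{lem:osc},
\[
\EE[\Sigma_s]=\sum_ie^{-\dd s}\,\QQ_{x_i,s}\big[e^{\lambda\omega_s^i}\big]\le K .
\]
Subadditivity of $v\mapsto v^\alpha$ gives $W_s(\Lambda)^\alpha\le K\Sigma_s$, which proves (i). We also have $e^{\lambda Y_u(y)}\le\Sigma_s$ for $u\in[s,s+1]$ and $y\in\Lambda$. Markov's inequality and a sum over the integers $s\le t$ give (ii).

For (iii), note that $\xi_{s,t}$ is a function of $Y_{s,\cdot}$ outside $U_s(x)$. This field is uncorrelated with $Y_\cdot(x)$ and has the same law as under $\PP$. By scaling, $\xi_{s,t}$ is distributed as $W_{t-s}(U_{-1}(0)\setminus U_0(0))$ under $\PP$, and (i) applies.
\end{proof}

\begin{lemma}\label{lem:BM}
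Let $B$ be a standard Brownian motion and let $a,\tau>0$. Then $\PP(\max_{[0,\tau]}B\le a)\le a/\sqrt\tau$, and $(a-B_\tau)\one_{\{\max_{[0,\tau]}B\le a\}}$ is a martingale in $\tau$ with mean $a$. On the event $\{\max_{[0,\tau]}B\le a\}$, the variable $a-B_\tau$ has density
\[
p_\tau(a,v)=\frac{1}{\sqrt{2\pi\tau}}\,e^{-\frac{(a-v)^2}{2\tau}}\big(1-e^{-2av/\tau}\big),\qquad v\ge0 .
\]
For all $a,v\ge0$,
\[
0\le\sqrt{2/\pi}\;av\,\tau^{-3/2}-p_\tau(a,v)\le av\,(a^2+v^2)\,\tau^{-5/2}.
\]
\end{lemma}

\begin{proof}
The first assertions follow from the reflection principle and optional stopping. For the last one, let $y=(a-v)^2/(2\tau)$ and $z=2av/\tau$, and assume $z>0$. The ratio of $p_\tau(a,v)$ to $\sqrt{2/\pi}\,av\,\tau^{-3/2}$ is $e^{-y}(1-e^{-z})/z$. It lies between $1-y-z/2=1-(a^2+v^2)/(2\tau)$ and $1$.
\end{proof}

\end{document}
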